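\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathrm T}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Unconditional convergence to variational traveling waves in cylinders, with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar reaction-diffusion equations in infinite cylinders whose exponentially weighted Ginzburg-Landau functional has a non-trivial minimizer. With no non-degeneracy assumption, we prove that every solution starting in the weighted $L^2$ space either decays exponentially in the frame of the minimizer or converges to one fixed translate of it. The convergence is exponential for all such data if and only if no second variational wave of the same speed invades the state left behind by the first. If such a wave exists and that state is non-degenerate, we find the optimal algebraic rate. This removes both genericity hypotheses, as well as the restriction to front-like data, from a theorem of Muratov and Novaga.
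\end{abstract}

\section{Introduction}

A basic question about reaction-diffusion equations on unbounded domains is whether an invading solution settles down to a traveling wave, and how fast. For $u_t=u_{xx}+f(u)$ with a non-degenerate bistable nonlinearity, Fife and McLeod \cite{FM} showed that front-like data converge exponentially to a translate of the wave. Rothe \cite{Rothe} treated pushed monostable fronts. When $f$ has more zeros, several fronts may follow one another. The problem is then delicate if a state between two fronts is degenerate, or if two fronts have the same speed.

We consider the equation
\begin{equation}\label{pde}
u_t=\Delta u+f(u,y),\qquad x=(y,z)\in\Sigma=\Omega\times\R,
\end{equation}
where $\Omega\subset\R^{n-1}$ is a bounded domain of class $C^2$, with boundary conditions
\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma_D\times\R,\qquad \partial_\nu u=0\ \text{ on }\Gamma_N\times\R .
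\end{equation}
Here $\partial\Omega$ is the disjoint union of $\Gamma_D$ and $\Gamma_N$, and each is a (possibly empty) union of components of $\partial\Omega$. A traveling wave with speed $c$ is a solution of
\begin{equation}\label{trav}
\Delta U+cU_z+f(U,y)=0
\end{equation}
and \eqref{bc}. For the classical nonlinearities, such waves were constructed in \cite{BN} and their global stability was proved in \cite{Roq}.

For general $f$, Muratov and Novaga \cite{MN08} obtained a distinguished wave by minimizing an exponentially weighted functional. In \cite{MN12} they proved that it attracts front-like data exponentially fast under two generic hypotheses. One excludes a degenerate state behind the wave, and the other excludes a second wave of the same speed. The purpose of this paper is to determine what happens without these hypotheses and for arbitrary data in the weighted space.

Sec.~\ref{s:main} states the results and compares them with earlier work. Sec.~\ref{s:prel} contains the hypotheses and the properties of minimizers. Local stability is proved in Sec.~\ref{s:loc}, the main theorem in Sec.~\ref{s:glob}, and the optimality of the rates in Sec.~\ref{s:opt}.

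\paragraph{Some notation.}
The spaces $L^2_c$, $H^1_c$, $H^2_c$ are taken on $\Sigma$ with the measure $e^{cz}dx$. Their norms are $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$, and $\ip\cdot\cdot$ is the product in $L^2_c$. We write $\VV$ for the functions in $H^1_c$ vanishing on $\Gamma_D\times\R$, and $\DD$ for those in $H^2_c$ satisfying \eqref{bc}. We set $\TT_Ru(y,z)=u(y,z-R)$, so that $\|\TT_Ru\|=e^{cR/2}\|u\|$, and $w_\pm=\max(\pm w,0)$. The argument $y$ of $f$ is often omitted. The positive constants $C$ and $\kappa$ may change from line to line.

\section{Variational formulation and main result}\label{s:main}

Equation \eqref{trav} is the Euler-Lagrange equation of
\[
\Phi_c[u]=\int_\Sigma e^{cz}\Big(\tfrac12|\nabla u|^2+V(u,y)\Big)dx,\qquad V(u,y)=-\int_0^uf(s,y)\,ds,
\]
an observation going back to \cite{FM,Heinze}. Under hypotheses (H1)--(H3) of Sec.~\ref{s:prel}, there is a speed $c^\dagger$ for which this functional has a non-trivial minimizer $\bar u$. It decreases in $z$ from a limit $v(y)$ at $-\infty$ to $0$ at $+\infty$. From now on $c=c^\dagger$, $\Phi=\Phi_c$ and $\bar u_R=\TT_R\bar u$. We work in the frame moving with speed $c$, where \eqref{pde} becomes
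\begin{equation}\label{pdec}
u_t=F(u):=Au+f(u,y),\qquad A=\Delta+c\,\partial_z .
\end{equation}

For a function $b(y)$, let $\nu(b)$ be the lowest eigenvalue of $-\Delta_y-f_u(b,y)$ in $\Omega$ with the boundary conditions of \eqref{bc}. One always has $\nu(v)\ge0$, and we define $\mu\ge0$ by
\[
\mu^2+c\mu=\nu(v).
\]
A \emph{trailing wave} is a solution $\bar u_2$ of \eqref{trav} and \eqref{bc}, with the same speed $c$, such that $v<\bar u_2\le1$ in $\Sigma$ and $\bar u_2-v\in H^1_c$. We call the problem \emph{resonant} if a trailing wave exists.

\begin{Theorem}\label{t:main}
Assume (H1)--(H3). There are $\sigma,\alpha,\ell>0$ with the following property. Let $u$ solve \eqref{pdec} and \eqref{bc} with any initial datum $u_0\in L^2_c$, $0\le u_0\le1$. Then exactly one of the following holds, for $t\ge t_0$ with $t_0>0$ arbitrary and $C$ independent of $t$.
\begin{itemize}
\item[(a)] $\|u(t)\|_{2}\le Ce^{-\sigma t}$.
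\item[(b)] There is $R_\infty\in\R$ such that
\[
\|u(t)-\bar u_{R_\infty}\|_{2}\le C
\begin{cases}
e^{-\sigma t}&\text{if the problem is not resonant, or if }u_0\le v,\\
t^{-c/(2\mu)}&\text{if it is resonant and }\nu(v)>0,\\
t^{-N}&\text{if it is resonant and }\nu(v)=0,
\end{cases}
\]
where $N$ is arbitrary and $C$ may depend on $N$.
\end{itemize}
Alternative (b) occurs if and only if, for some $t_1\ge0$ and $z_1\in\R$,
\begin{equation}\label{crit}
u(t_1)\ge v-\alpha\quad\text{a.e. in }\Omega\times(z_1-\ell,z_1+\ell).
\end{equation}
\end{Theorem}

A trailing wave is unique up to translation and has a limit $v_2(y)$ as $z\to-\infty$ (Lemma~\ref{l:struct}). The next result shows that the loss of the exponential rate is real, and that the exponent $c/(2\mu)$ cannot be improved.

\begin{Theorem}\label{t:sharp}
Assume (H1)--(H3) and that the problem is resonant. Let $u_0$ be as in Theorem~\ref{t:main}, with $u_0\ge v_2$ on some half-cylinder $\Omega\times(-\infty,z_0)$. Then (b) holds, and for all $t\ge1$
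\[
\inf_{R\in\R}\|u(t)-\bar u_R\|\ge
\begin{cases}
\kappa\,t^{-c/(2\mu)}&\text{if }\nu(v)>0,\\
\kappa_\eps\,e^{-\eps t}\ \text{ for every }\eps>0&\text{if }\nu(v)=0 .
\end{cases}
\]
\end{Theorem}

Together with the local estimate \eqref{loc} below, these theorems give the following.

\begin{Corollary}
Under (H1)--(H3):
\begin{itemize}
\item[(i)] The convergence in (b) is exponential for all data if and only if the problem is not resonant.
\item[(ii)] The estimate in (b) also holds in $C^1(\overline\Omega\times[z,\infty))$ for every $z$ and $t\ge1$.
\item[(iii)] In case (a), $u(t)\to0$ uniformly on $\{z\ge-st\}$ for every $s<2\sigma/c$. Thus a solution that does not converge to the wave spreads at a speed of at most $c-2\sigma/c$.
\end{itemize}
\end{Corollary}

The closest earlier result is \cite[Theorem 1]{MN12}. It gives the first line of (b) for Lipschitz data with $\liminf_{z\to-\infty}u_0\ge v-\alpha$, assuming in addition
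\begin{itemize}
\item[(N1)] $\nu(v)>0$;
\item[(N2)] no solution $U$ of \eqref{trav} and \eqref{bc} with $c=c^\dagger$ satisfies $v<U<1$.
\end{itemize}
Hypothesis (N2) rules out resonance, so Theorem~\ref{t:main} contains that result. The authors of \cite{MN12} expected exponential stability to fail when either hypothesis is violated. It turns out that (N1) is not needed for it, and that resonance destroys the exponential rate but never the convergence to a fixed translate. Condition \eqref{crit} also admits compactly supported data.

On the line, Pol\'a\v cik \cite{Pol} proved convergence to a terrace of fronts without non-degeneracy, using the zero number, which is not available in cylinders. In that generality the fronts are located up to shifts of order $o(t)$. Risler \cite{Ris} and Oliver-Bonafoux and Risler \cite{OR} treat gradient systems on the line by energy methods, and obtain front positions whose derivatives converge. For periodic media see \cite{Guo} in the monostable case and \cite{GR} in the multistable case. Fronts of equal speed have been studied on the line, for non-degenerate states, by weak interaction theory \cite{Ei,PRU}. That theory suggests the law $\dot L\sim e^{-\mu L}$ for the distance $L$ between the fronts, and hence the exponent above, since $e^{-cL/2}\sim t^{-c/(2\mu)}$. We know of no earlier result giving a limiting position and a rate under (H1)--(H3) alone.

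Several of our tools are borrowed. Tracking the nearest translate of $\bar u$ comes from \cite{MN12}, and the behavior of the weighted energy under translations is central to \cite{Mur,LMN,GaR}. Minimizers are ordered by taking maxima and minima, as in \cite{Moser}. We prove coercivity by compactness in the manner of \cite{BE}, and deduce convergence from a gradient inequality as in \cite{Simon}. The main new points are the sharp stability inequality of Proposition~\ref{p:stab} and the two-sided control of the front position in \eqref{up} and \eqref{down}.

\begin{Remark}
All the cases of (b) occur. Take Neumann conditions, any $c>0$ and $\mu\ge0$, and put
\[
p_0(s)=s(1-s)\big((c+\mu)(1-s)+\mu s\big).
\]
Let $P(u)=\frac12p_0(2u)$ on $[0,\frac12]$ and $P(u)=\frac12p_0(2u-1)$ on $[\frac12,1]$. Then $f=P(c-P')$ is of class $C^{1,1}$, with $f'(0)=f'(\frac12)=-\mu(c+\mu)$. Completing the square (compare the shape defect function of \cite{AHR}) gives, for $0\le u\le 1$,
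\[
\Phi_c[u]=\tfrac12\int_\Sigma e^{cz}\big(|\nabla_yu|^2+(u_z+P(u))^2\big)dx .
\]
Hence (H3) holds. Also $c^\dagger=c$, since otherwise $\bar u(y,cz/c^\dagger)$ would make $\Phi_c$ negative. Here $v=\frac12$, $\nu(v)=\mu(c+\mu)$, and $\frac12+\bar u$ is a trailing wave. If instead $P=p_0$ and $\mu=0$, then $v=1$ and (N1) fails, but the convergence is exponential.
\end{Remark}

Two questions are left open in the resonant case. We do not determine the exact rate when $\nu(v)=0$, and we do not characterize all the data for which the convergence remains exponential.

\section{Preliminaries}\label{s:prel}

Our hypotheses are the first three of \cite{MN12}.
\begin{itemize}
\item[(H1)] $f(0,y)=0$ and $f(1,y)\le0$ for $y\in\Omega$.
\item[(H2)] $f$ and $f_u$ belong to $C^{0,\gamma}([0,1]\times\overline\Omega)$ for some $\gamma\in(0,1)$.
\item[(H3)] There are $c_0>0$ with $c_0^2+4\nu(0)>0$ and a non-zero $u\in H^1_{c_0}$, vanishing on $\Gamma_D\times\R$, with $\Phi_{c_0}[u]\le0$.
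\end{itemize}
We extend $f$ by $0$ for $u<0$ and by $f(1,y)$ for $u>1$, so that it is Lipschitz in $u$. The extension used in \cite{MN08,MN12} is different. This is immaterial, because in both conventions truncation to $[0,1]$ does not increase $\Phi_c$. Decreasing $\gamma$, we assume that $H^1(\Sigma)\subset L^p(\Sigma)$ for $p=2+\gamma$.

\begin{Theorem}[{\cite[Theorem 3.3]{MN08}, \cite[Theorem 2]{MN12}}]\label{t:min}
Under (H1)--(H3) there are $c=c^\dagger\ge c_0$ and a solution $\bar u\in\VV$ of \eqref{trav} and \eqref{bc}, with $0<\bar u<1$ and $\bar u_z<0$ in $\Sigma$, which minimizes $\Phi_c$ in $\VV$. As $z\to-\infty$, $\bar u(\cdot,z)$ converges in $C^1(\overline\Omega)$ to a function $v$.
\end{Theorem}

Since $\Phi[\TT_Ru]=e^{cR}\Phi[u]$, the minimum is zero. Thus $\Phi\ge0$ on $\VV$, and $c^2/4+\nu(0)>0$.

The operator $A$ with domain $\DD$ is self-adjoint in $L^2_c$, and $u\mapsto f(u)$ is globally Lipschitz in $L^2_c$. The following facts therefore come from standard semigroup theory \cite[Chapter 3]{Henry}, the maximum principle and local parabolic estimates.

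\begin{Proposition}
For $u_0\in L^2_c$ with $0\le u_0\le1$, problem \eqref{pdec}, \eqref{bc} has a unique solution
\[
u\in C([0,\infty);L^2_c)\cap C^1((0,\infty);L^2_c)\cap C((0,\infty);\DD).
\]
It is continuous in $\VV$ up to $t=0$ if $u_0\in\VV$. It satisfies $0\le u\le1$, the comparison principle, and $\frac d{dt}\Phi[u]=-\|u_t\|^2$. If $U=0$ or $U=\bar u_R$, then for $t\ge0$, $\tau>0$ and $z\in\R$,
\begin{gather}
\sup_{0\le s\le\tau}\|u(t+s)-U\|+\|u(t+\tau)-U\|_2\le C_\tau\|u(t)-U\|,\label{smooth}\\
\|u(t+1)-U\|_{C^1(\overline\Omega\times[z,z+1])}\le Ce^{-cz/2}\|u(t)-U\|.\label{loc}
\end{gather}
\end{Proposition}

A \emph{stationary solution} will mean a solution $U$ of $F(U)=0$ and \eqref{bc} with $0\le U\le1$. An \emph{equilibrium} is one that does not depend on $z$. Stationary solutions are bounded in $W^{2,q}$ on unit segments of $\Sigma$ for all $q<\infty$, hence in $C^{1,1/2}(\overline\Sigma)$.

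Let $\psi>0$ be an eigenfunction for $\nu(v)$. We use the strong maximum principle and Hopf's lemma in the following form. If $\eta\ge0$, $\eta\not\equiv0$, satisfies \eqref{bc} and $A\eta+q\eta=0$ with $q$ bounded, then
\begin{equation}\label{hopf}
\kappa\psi\le\eta\le C\psi\quad\text{on each bounded segment of }\Sigma .
\end{equation}
Likewise $|g|\le C\|g\|_{C^1}\psi$ for every $g\in C^1(\overline\Omega)$ vanishing on $\Gamma_D$.

For a stationary solution $U$ and $w\in\VV$, set
\begin{align*}
\Phi_U[w]&=\int_\Sigma e^{cz}\Big(\tfrac12|\nabla w|^2+V(U+w,y)-V(U,y)+f(U,y)w\Big)dx,\\
Q_U[w]&=\int_\Sigma e^{cz}\big(|\nabla w|^2-f_u(U,y)w^2\big)dx,\qquad N_U=\Phi_U-\tfrac12Q_U .
\end{align*}
Thus $\Phi_0=\Phi$ and $\Phi_U[w]=\Phi_U[w_+]+\Phi_U[-w_-]$. Since $f$ is Lipschitz,
\begin{equation}\label{bounds}
\Phi_U[w]\le C\|w\|_1^2,\qquad \|w\|_1^2\le2\Phi_U[w]+C\|w\|^2 .
\end{equation}
If $0\le U+w\le1$, then by (H2)
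\begin{equation}\label{taylor}
|N_U[w]|\le C\!\int_\Sigma e^{cz}|w|^pdx,\qquad
\big|\ip{F(U+w)}w+Q_U[w]\big|\le C\!\int_\Sigma e^{cz}|w|^pdx,
\end{equation}
the second for $w\in\DD$. If $U+k$ is also stationary, with $k\in\VV$, testing the equation for $k$ with $w$ gives
\begin{equation}\label{cocycle}
\Phi_U[k+w]=\Phi_U[k]+\Phi_{U+k}[w].
\end{equation}
For an equilibrium $b$ we have $\Phi_b[\TT_Rk]=e^{cR}\Phi_b[k]$. Differentiating at $R=0$, we find
\begin{equation}\label{transl}
c\,\Phi_b[k]=\ip{F(b+k)}{k_z}\qquad\text{for }k\in\DD .
\end{equation}
Finally, the substitution $w=e^{-cz/2}\tilde w$ shows that
\begin{equation}\label{hardy}
Q_b[w]\ge\big(c^2/4+\nu(b)\big)\|w\|^2 .
\end{equation}

We call $U$ \emph{minimal} if $\Phi_U\ge0$ on $\VV$. Every zero $k$ of $\Phi_U$ is then a minimizer, so $F(U+k)=0$. An equilibrium $b$ is \emph{admissible} if it is minimal and $c^2/4+\nu(b)>0$. If $b$ is admissible and $b+k$ is stationary with $k\in\VV$, then $k\in\DD$. In that case $\Phi_b[k]=0$ by \eqref{transl}, and $b+k$ is minimal by \eqref{cocycle}. If moreover $k\ge0$ and $k\not\equiv0$, we call $b+k$ a \emph{wave over $b$}. Thus $0$ is admissible and $\bar u$ is a wave over $0$.

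\begin{Lemma}\label{l:order}
Let $U,W$ be minimal and $j=(U-W)_+\in\VV$. Then $j\equiv0$ or $j>0$ in $\Sigma$.
\end{Lemma}

\begin{proof}
Testing the equation for $U-W$ with $j$ gives
\[
\Phi_U[-j]+\Phi_W[j]=\int_\Sigma e^{cz}\big(|\nabla j|^2-(f(U)-f(W))j\big)dx=0 .
\]
Both terms on the left are non-negative, so $\Phi_W[j]=0$ and $F(W+j)=0$. Now apply \eqref{hopf} to $j$.
\end{proof}

\begin{Lemma}\label{l:struct}
Let $b$ be admissible and let $U=b+h$ be a wave over $b$.
\begin{itemize}
\item[(i)] Every wave over $b$ is a translate of $U$, and $\phi:=-U_z\in\DD$ is positive in $\Sigma$.
\item[(ii)] $U(\cdot,z)$ tends in $C^1(\overline\Omega)$ to $b$ as $z\to+\infty$, and to an equilibrium $b^+$ as $z\to-\infty$. The latter is admissible, and $\nu(b^+)\ge0$.
\item[(iii)] $Q_U\ge0$, and there is $K>0$ such that $Q_U[w]\ge K\|w\|^2$ whenever $\ip w\phi=0$.
\item[(iv)] If $b^++k$ is stationary and $k\in\VV$, then $k\ge0$.
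\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{l:order}, any two waves $b+h$ and $b+h'$ are ordered, so they coincide if $\|h\|=\|h'\|$. Since $\|\TT_Rh\|=e^{cR/2}\|h\|$, this gives uniqueness up to translation, and also $\TT_Rh\ge h$ for $R>0$. Taking difference quotients in $z$, we get $\phi\in\DD$ and $A\phi+f_u(U)\phi=0$. Hence $\phi>0$ by \eqref{hopf}.

(ii) The limits exist by monotonicity and the uniform $C^{1,1/2}$ bound. By dominated convergence, $\Phi_{b^+}[w]=\lim_{R\to\infty}\Phi_{\TT_RU}[w]\ge0$.

Let $\psi^+>0$ be an eigenfunction for $\nu(b^+)$, and put $m(z)=\int_\Omega\phi\psi^+dy$. Then $m$ is positive and integrable on $\R$, $m'$ is bounded, and
\[
(e^{cz}m')'=e^{cz}\big(\nu(b^+)+o(1)\big)m\qquad\text{as }z\to-\infty .
\]
If $\nu(b^+)<0$, integration from $-\infty$ gives $m'<0$ near $-\infty$. This is impossible for a positive integrable function.

(iii) The potential $f_u(U)$ converges uniformly to $f_u(b)$ and $f_u(b^+)$ at the two ends of $\Sigma$. By \eqref{hardy}, the essential spectrum of $-A-f_u(U)$ in $L^2_c$ is therefore bounded below by $c^2/4+\min\{\nu(b),\nu(b^+)\}>0$. The eigenvalue $0$ lies below this bound and has the positive eigenfunction $\phi$. So it is the lowest eigenvalue, and it is simple and isolated.

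(iv) We have $\Phi_{b^+}[k]=0$, hence $\Phi_{b^+}[-k_-]=0$. So $W=b^+-k_-$ is a minimal stationary solution, and $W(\cdot,z)\to b^+$ in $C^1(\overline\Omega)$ as $z\to+\infty$. Since $b^+-b\ge\kappa\psi$, the Lipschitz function $(\TT_RU-W)_+$ vanishes for large $z$. It thus belongs to $\VV$, and it is zero by Lemma~\ref{l:order}. Letting $R\to\infty$ gives $W\ge b^+$.
\end{proof}

In particular $v=0^+$ is admissible, the trailing waves are exactly the waves over $v$, and $v_2=v^+$.

\begin{Lemma}\label{l:split}
In the setting of Lemma~\ref{l:struct}, let $0\le k\in\VV$ and $k_1=\min(k,b^+-b)$. Then $k_1\in\VV$ and
\[
\Phi_b[k_1]+\Phi_{b^+}[k-k_1]\le\Phi_b[k].
\]
\end{Lemma}

\begin{proof}
Splitting $k-\TT_Rh$ into its positive and negative parts and using \eqref{cocycle}, we get
\[
\Phi_b[k]=\Phi_b[\min(k,\TT_Rh)]+\Phi_{\TT_RU}[(k-\TT_Rh)_+].
\]
Both terms are non-negative and both arguments lie between $0$ and $k$. By \eqref{bounds} the arguments are bounded in $\VV$. Now let $R\to\infty$, using weak lower semicontinuity for the gradient terms and dominated convergence for the others.
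\end{proof}

\begin{Lemma}\label{l:comp}
(i) If $k_j\rightharpoonup k$ in $\VV$ and $|k_j|\le1$, then $k_j\to k$ in $L^p(e^{cz}dx)$.

(ii) Let $b$ be admissible. For each $\eps>0$ there is $\eps'>0$ with the following property. If $h\in\VV$, $0\le h\le1-b$ and $\Phi_b[h]<\eps'\|h\|^2$, then there is a wave $b+h'$ over $b$ with $\|h'\|=\|h\|$ and $\|h-h'\|\le\eps\|h\|$.
\end{Lemma}

\begin{proof}
(i) The integral of $e^{cz}|k_j|^p$ over $\{z<-M\}$ is at most $Ce^{-cM}$. Since $e^{cz/2}k_j$ is bounded in $H^1(\Sigma)\subset L^p(\Sigma)$, the integral over $\{z>M\}$ is at most $Ce^{-\gamma cM/2}$. On $\{|z|<M\}$ use Rellich's theorem and the bound $|k_j|\le1$.

(ii) The statement is invariant under translations, so it suffices to consider a sequence with $\|h_j\|=1$ and $\Phi_b[h_j]\to0$. By \eqref{bounds}, a subsequence converges weakly in $\VV$ to some $h$. By (i) and \eqref{taylor}, $N_b[h_j]\to N_b[h]$. By \eqref{hardy}, $Q_b^{1/2}$ is an equivalent Hilbert norm on $\VV$. Hence $0\le\Phi_b[h]\le\lim\Phi_b[h_j]=0$, and so $Q_b[h_j]\to Q_b[h]$. The convergence is therefore strong, and $b+h$ is a wave with $\|h\|=1$.
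\end{proof}

From now on we put $\lambda=\mu$ if $\mu>0$, and let $\lambda$ be any positive number if $\mu=0$. Constants other than $\sigma$ may depend on $\lambda$.

\begin{Lemma}\label{l:tail}
We have $v-\bar u\ge\kappa e^{\lambda z}\psi$ for $z\le1$. If $\bar u_2=v+\bar h$ is a trailing wave, then $\bar h\ge\kappa e^{-(c+\lambda)z}\psi$ for $z\ge-1$, and $\bar h\le o(1)e^{-cz/2}\psi$ as $z\to+\infty$.
\end{Lemma}

\begin{proof}
Both $\eta=v-\bar u$ and $\eta=\bar h$ solve equations $A\eta+(f_u(v)+q)\eta=0$ with $|q|\le C\eta^\gamma$. For $\bar h\in L^2_c$, local elliptic estimates give $e^{cz/2}\bar h(\cdot,z)\to0$ in $C^1(\overline\Omega)$ as $z\to+\infty$. This is the last assertion.

On a half-cylinder where $|q|<c^2/8$, inequality \eqref{hardy} gives the comparison principle for sub- and supersolutions of class $H^1_c$. By \eqref{hopf}, they can be ordered with $\eta$ on the base of the half-cylinder after multiplication by a constant. We also have
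\begin{equation}\label{symbol}
(A+f_u(v))(e^{sz}\psi)=(s-\mu)(s+c+\mu)\,e^{sz}\psi .
\end{equation}

Consider $v-\bar u$ for large negative $z$. If $\mu=0$, then $e^{\lambda z}\psi$ is a subsolution. If $\mu>0$, then $e^{\mu z/2}\psi$ is a supersolution, so $|q|\le Ce^{\gamma\mu z/2}$. It follows that $e^{\mu z}(1+e^{\gamma\mu z/4})\psi$ is a subsolution.

For $\bar h$ and large positive $z$ we have $|q|\le Ce^{-\gamma cz/2}$. Hence $e^{-(c+\mu)z}(1+e^{-\gamma cz/4})\psi$ is a subsolution. The remaining bounded segments are covered by \eqref{hopf}.
\end{proof}

\section{Local stability in $L^2_c(\Sigma)$}\label{s:loc}

The goal of this section is the following result.

\begin{Theorem}\label{t:loc}
There are $\sigma>0$ and $\eps=\eps(\lambda)>0$ such that, if $0\le u_0\le1$ and $\|u_0-\bar u\|\le\eps$, then for some $R_\infty\in\R$
\[
\|u(t)-\bar u_{R_\infty}\|\le C(1+t)^{-c/(2\lambda)}\qquad\text{for all }t\ge0 .
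\]
If the problem is not resonant, or if $u_0\le v$, the right-hand side can be replaced by $Ce^{-\sigma t}$.
\end{Theorem}

The first two lemmas concern a general wave $U$ over an admissible $b$, because we shall apply them to both $\bar u$ and $\bar u_2$. Write $U_R=\TT_RU$ and $\phi_R=\TT_R\phi=\partial_RU_R$. Let $B$ be the ball $\{u:\|u-U\|<r_0\}$. The first lemma is a variant of \cite[Proposition 4.4]{MN12}.

\begin{Lemma}\label{l:pos}
If $r_0$ is small, then for $u\in B$ the function $R\mapsto\|u-U_R\|$ has a unique minimum point $R(u)$. It is a $C^1$ function of $u$, with $|R(u)|\le C\|u-U\|\le1$ and $\ip{u-U_{R(u)}}{\phi_{R(u)}}=0$. For $u,u'\in B$,
\begin{equation}\label{mvt}
a\,\big(R(u)-R(u')\big)=\ip{u-u'}{\phi_{R(u)}}\quad\text{for some }a\in\big[\tfrac12\|\phi\|^2,2\|\phi\|^2\big].
\end{equation}
In particular, $u\ge u'$ implies $R(u)\ge R(u')$.
\end{Lemma}

\begin{proof}
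Since $\phi>0$, we have $\|U_R-U\|\ge\kappa\min(|R|,1)$. So minimum points exist and satisfy $|R|\le C\|u-U\|$. They are zeros of $J(u,R)=\ip{u-U_R}{\phi_R}$. The derivative
\[
-\partial_RJ=\|\phi_R\|^2+\ip{u-U_R}{\partial_z\phi_R}
\]
lies in the stated interval when $r_0$ and $|R|$ are small. This gives uniqueness and, by the implicit function theorem, regularity. The mean value theorem applied to $J(u',\cdot)$ gives \eqref{mvt}.
\end{proof}

\begin{Lemma}\label{l:coer}
Let $\beta=b^+$. If there is no wave over $b^+$, the choice $\beta=1$ is also allowed. If $r_0$ is small, then for $u\in B$ with $u-U\in\VV$ and $0\le u\le\beta$, the function $w=u-U_{R(u)}$ satisfies
\[
\|w\|^2\le C\,\Phi_b[u-b],\qquad\text{and}\qquad\|w\|\le C\|F(u)\|\ \text{ if }w\in\DD .
\]
\end{Lemma}

\begin{proof}
Suppose that one of the inequalities fails, with constants tending to infinity, along a sequence $u_j$ with $\|u_j-U\|\to0$. Both inequalities are invariant under translations, so we may assume $R(u_j)=0$. Then $w_j\ne0$, $\ip{w_j}\phi=0$ and $\|w_j\|\to0$.

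Choose $L_j\to+\infty$ so that $k_j=\TT_{L_j}w_j$ has norm one, and let $W_j=\TT_{L_j}U$. Then $W_j\to b^+$ locally uniformly, $|k_j|\le1$, and $Q_{W_j}[k_j]\ge K$ by Lemma~\ref{l:struct}(iii). Our assumption and \eqref{cocycle} give
\[
\Phi_{W_j}[k_j]\to0\qquad\text{or}\qquad\|F(W_j+k_j)\|\to0 .
\]
In both cases $k_j$ is bounded in $\VV$, and \eqref{taylor} yields
\[
K\le C\int_\Sigma e^{cz}|k_j|^pdx+o(1).
\]
By Lemma~\ref{l:comp}(i), a subsequence converges weakly to some $k\neq0$, with $0\le b^++k\le\beta$.

We claim that $b^++k$ is stationary. In the second case this follows by passing to the limit in the weak form of the equation. In the first case, $N_{W_j}[k_j]\to N_{b^+}[k]$ by Lemma~\ref{l:comp}(i). Since $Q_{W_j}\ge0$, the associated bilinear form satisfies
\[
Q_{W_j}[k_j]\ge2Q_{W_j}(k_j,k)-Q_{W_j}[k]\to Q_{b^+}[k].
\]
Hence $\Phi_{b^+}[k]\le0$, and the claim follows because $b^+$ is minimal.

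By Lemma~\ref{l:struct}(iv), $k\ge0$. So $b^++k$ is a wave over $b^+$ lying below $\beta$, which is impossible for either choice of $\beta$.
\end{proof}

Unless stated otherwise, $B$ and $R(u)$ now refer to $U=\bar u$. Along a solution that stays in $B$ we write
\[
R(t)=R(u(t)),\quad w=u-\bar u_{R(t)},\quad\Phi(t)=\Phi[u(t)],\quad D(t)=\|u_t\| .
\]
Then $\dot\Phi=-D^2$, and $\Phi(t)=\Phi_{\bar u_{R(t)}}[w]$ by \eqref{cocycle}. By \eqref{mvt}, $a(t)\dot R=\ip{u_t}{\phi_R}$ with $a(t)\in[\frac12\|\phi\|^2,2\|\phi\|^2]$. Since $\phi_R=w_z-u_z$, identity \eqref{transl} turns this into
\begin{equation}\label{Rdot}
a(t)\dot R=\ip{u_t}{w_z}-c\,\Phi .
\end{equation}
If $\Phi(t)$ vanishes at some time, the solution is stationary from then on. We may therefore divide by $\Phi(t)$ in what follows.

\begin{Proposition}\label{p:exp}
Let $\beta=v$. If the problem is not resonant, $\beta=1$ is also allowed. There are $\eps_1\in(0,1)$ and $\sigma>0$ such that the following holds whenever $u_0\in\VV$, $0\le u_0\le\beta$, $\|u_0-\bar u\|\le\eps_1$ and $\Phi[u_0]\le\eps_1^2$. The solution stays in $B$, it satisfies $\|u(t)-\bar u_{R_\infty}\|\le Ce^{-\sigma t}$ for some $R_\infty$, and
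\begin{equation}\label{quad}
|R(t)-R(0)|\le C\,\Phi[u_0]\qquad\text{for all }t\ge0 .
\end{equation}
\end{Proposition}

\begin{proof}
By comparison, $u\le\beta$. As long as $u\in B$, Lemma~\ref{l:coer} gives $\|w\|\le CD$. Testing $u_t=Aw+f(u)-f(\bar u_R)$ with $w$ gives $\|\nabla w\|^2\le D\|w\|+C\|w\|^2$. Hence
\[
\Phi\le C\|w\|_1^2\le CD^2 .
\]
It follows that $\dot\Phi\le-2\sigma\Phi$ for some $\sigma>0$, and that $D\le-C\frac d{dt}\sqrt\Phi$. Thus $\|u(t)-u(s)\|\le C\sqrt{\Phi(s)}$ for $s\le t$. If $\eps_1$ is small, $u$ never leaves $B$ and converges at the rate $e^{-\sigma t}$. The limit is a translate of $\bar u$, because $\|w\|^2\le C\Phi\to0$. Finally, \eqref{Rdot} gives $|\dot R|\le CD^2$, which integrates to \eqref{quad}.
\end{proof}

In the resonant case Lemma~\ref{l:coer} is not available with $\beta=1$. The following inequality takes its place.

\begin{Proposition}\label{p:stab}
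Assume resonance, and let $\theta=c/(c+\lambda)$. There is $r_1\in(0,r_0)$ such that
\[
\|u-\bar u_{R(u)}\|^2\le C\,\Phi[u]^\theta
\]
for all $u\in\VV$ with $0\le u\le1$, $\|u-\bar u\|\le r_1$ and $\Phi[u]\le1$.
\end{Proposition}

\begin{proof}
Write $u=u_1+h$ with $u_1=\min(u,v)$. By Lemma~\ref{l:split}, $\Phi[u_1]+\Phi_v[h]\le\Phi[u]$. Since $\bar u\le v$, both $\|u_1-\bar u\|$ and $\|h\|$ are at most $r_1$. Lemma~\ref{l:coer} with $\beta=v$ gives
\begin{equation}\label{first}
\|u_1-\bar u_{R(u_1)}\|^2\le C\,\Phi[u].
\end{equation}
It therefore suffices to prove that $\|h\|^2\le C\Phi[u]^\theta$.

Let $\bar u_2=v+\bar h$ be a trailing wave. Take $\eps'$ from Lemma~\ref{l:comp}(ii) with $b=v$, choosing $\eps$ so that $\eps\|\bar h\|$ is smaller than the radius given by Lemma~\ref{l:coer} for $U=\bar u_2$ and $\beta=v_2$. If $\Phi_v[h]\ge\eps'\|h\|^2$, we are done. Otherwise there is $L$ with
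\[
\|h\|=e^{-cL/2}\|\bar h\|,\qquad\|\TT_Lh-\bar h\|\le\eps\|\bar h\| ,
\]
and $L\ge2$ if $r_1$ is small.

Put $h_1=\min(h,v_2-v)$. Since $\bar h\le v_2-v$, we also have $\|\TT_Lh_1-\bar h\|\le\eps\|\bar h\|$. Moreover $\Phi_v[h_1]\le\Phi_v[h]$ by Lemma~\ref{l:split}. We apply Lemma~\ref{l:coer} to $v+\TT_Lh_1$ and translate back. This gives $S$ with $|S|\le1$ and
\begin{equation}\label{second}
\|h_1-\TT_{S-L}\bar h\|^2\le C\,\Phi[u].
\end{equation}

Consider a point of $\Omega\times(-L,0)$. If $u\ge v$ there, then $u_1=v$, and Lemma~\ref{l:tail} gives
\[
|u_1-\bar u_{R(u_1)}|\ge\kappa e^{\lambda z}\psi .
\]
If $u<v$ there, then $h_1=0$, and the same lemma gives
\[
|h_1-\TT_{S-L}\bar h|\ge\kappa e^{-(c+\lambda)(z+L)}\psi .
\]
The two exponentials are equal at $z_*=-\frac{c+\lambda}{c+2\lambda}L$, and $(z_*,z_*+1)\subset(-L,0)$. Adding \eqref{first} and \eqref{second} and keeping only the integral over $\Omega\times(z_*,z_*+1)$, we obtain
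\[
\Phi[u]\ge\kappa e^{(c+2\lambda)z_*}=\kappa e^{-(c+\lambda)L}\ge\kappa\|h\|^{2/\theta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
By \eqref{smooth}, \eqref{bounds} and \eqref{cocycle}, we may restart the solution at time $1$. So we assume that $u_0\in\VV$, $\|u_0-\bar u\|\le C\eps$ and $\Phi[u_0]\le C\eps^2\le\eps_1^2$. Proposition~\ref{p:exp} then proves the last assertion, and it remains to treat the resonant case.

Let $r=\min(r_1,\eps_1)$, and let $[0,T)$ be the maximal interval on which $\|u(t)-\bar u\|<r$. On this interval, Proposition~\ref{p:stab} and \eqref{bounds} give
\begin{equation}\label{wbound}
\|w\|_1^2\le C\,\Phi^\theta .
\end{equation}
Let $0\le s\le t<T$. We bound $R(t)-R(s)$ from above using the energy, and from below using comparison.

\emph{Upper bound.} By \eqref{Rdot}, \eqref{wbound} and Young's inequality,
\[
a(t)\dot R\le CD\,\Phi^{\theta/2}-c\,\Phi\le CD^2\Phi^{\theta-1}-\tfrac c2\Phi .
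\]
We divide by $a(t)$ and integrate, using $D^2\Phi^{\theta-1}=-\theta^{-1}\frac d{dt}\Phi^\theta$. The result is
\begin{equation}\label{up}
R(t)-R(s)+\kappa\int_s^t\Phi\le C\,\Phi(s)^\theta .
\end{equation}

\emph{Lower bound.} Let $\tilde u$ be the solution that equals $u_1=\min(u(s),v)$ at time $s$. By Lemma~\ref{l:split}, $\Phi[u_1]\le\Phi(s)$, and we also have $\|u_1-\bar u\|<\eps_1$. So Proposition~\ref{p:exp} applies to $\tilde u$ with $\beta=v$. Since $\tilde u\le u$, Lemma~\ref{l:pos} and \eqref{quad} give
\[
R(t)\ge R(\tilde u(t))\ge R(u_1)-C\,\Phi(s).
\]
To compare $R(u_1)$ with $R(s)$, put $h=u(s)-u_1$ and $w_1=u_1-\bar u_{R(s)}$. Both $h$ and $|w_1|$ are bounded pointwise by $|w(s)|$. By \eqref{bounds} and \eqref{wbound},
\[
\|w_1\|_1^2\le2\Phi[u_1]+C\|w(s)\|^2\le C\,\Phi(s)^\theta .
\]
On the set $\{h>0\}$ we have $u_1=v$, so $\phi_{R(s)}=\partial_zw_1$ almost everywhere on it. Hence \eqref{mvt} gives
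\[
R(s)-R(u_1)\le C\ip h{\phi_{R(s)}}=C\ip h{\partial_zw_1}\le C\,\Phi(s)^\theta .
\]
Therefore
\begin{equation}\label{down}
R(t)-R(s)\ge-C\,\Phi(s)^\theta .
\end{equation}

\emph{Conclusion.} Together, \eqref{up} and \eqref{down} give
\begin{equation}\label{both}
|R(t)-R(s)|+\int_s^t\Phi\le C\,\Phi(s)^\theta .
\end{equation}
Taking $s=0$ and using \eqref{wbound}, we get $\|u(t)-\bar u\|\le C\eps^\theta<r/2$ if $\eps$ is small. Hence $T=\infty$.

By \eqref{both}, the function $Y(s)=\int_s^\infty\Phi$ is finite and satisfies $\dot Y=-\Phi\le-\kappa Y^{1+\lambda/c}$. So $Y(s)\le Cs^{-c/\lambda}$. Since $\Phi$ is non-increasing,
\[
\Phi(2s)\le Y(s)/s\le Cs^{-(c+\lambda)/\lambda},
\]
that is, $\Phi(t)^\theta\le Ct^{-c/\lambda}$. By \eqref{both}, $R(t)$ has a limit $R_\infty$, with $|R(t)-R_\infty|\le Ct^{-c/\lambda}$. By \eqref{wbound}, $\|w(t)\|\le Ct^{-c/(2\lambda)}$. This proves the theorem.
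\end{proof}

\section{Proof of the main result}\label{s:glob}

We fix one value of $\lambda$ and the corresponding $\eps$ from Theorem~\ref{t:loc}. By \eqref{smooth}, it suffices to prove the estimates of Theorem~\ref{t:main} in $L^2_c$. The proof has three steps.

\paragraph{Step 1.} We first prove the dichotomy. Let $\eps'$ be given by Lemma~\ref{l:comp}(ii) for $b=0$, with $\eps/\|\bar u\|$ in place of $\eps$.

Suppose that $\Phi[u(t)]<\eps'\|u(t)\|^2$ for some $t\ge1$. Then a translate of $u(t)$ lies within distance $\eps$ of $\bar u$, and Theorem~\ref{t:loc} gives convergence to some $\bar u_{R_\infty}$ at the rate stated there. If $\mu=0$, we can apply that theorem again at a later time with any smaller $\lambda$. This gives (b).

Otherwise $\eps'\|u(t)\|^2\le\Phi[u(t)]$ for all $t\ge1$, so that $\|u\|_1^2\le C\Phi[u]$ by \eqref{bounds}. Identity \eqref{transl} then yields
\[
c\,\Phi[u]=\ip{u_t}{u_z}\le C\|u_t\|\,\Phi[u]^{1/2}.
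\]
Hence $\frac d{dt}\Phi[u]\le-\kappa\Phi[u]$, with $\kappa$ independent of $u_0$. After decreasing $\sigma$ if necessary, we obtain (a).

\paragraph{Step 2.} We show that \eqref{crit} implies (b). After a translation, $z_1=0$. Let $\tilde u_0=\min(u(t_1),\bar u)$. Since $\bar u\le v$, we have $0\le\bar u-\tilde u_0\le\alpha$ for $|z|<\ell$, and $0\le\bar u-\tilde u_0\le\bar u$ everywhere. Therefore
\[
\|\bar u-\tilde u_0\|^2\le\int_{\{|z|>\ell\}}e^{cz}\bar u^2dx+\alpha^2|\Omega|\,\frac{e^{c\ell}}c\le\eps^2
\]
if we choose first $\ell$ large and then $\alpha$ small. By Theorem~\ref{t:loc}, the solution starting from $\tilde u_0$ converges to a translate of $\bar u$. It lies below $u(t_1+\cdot)$, so (a) is impossible.

\paragraph{Step 3.} Conversely, assume (b). Choose $z_1$ so that $\bar u_{R_\infty}\ge v-\alpha/2$ for $z\le z_1+\ell$. By \eqref{loc}, condition \eqref{crit} holds for all large $t_1$. This completes the proof of Theorem~\ref{t:main}. \qed

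\section{Optimality of the rates}\label{s:opt}

We now prove Theorem~\ref{t:sharp}. Condition \eqref{crit} holds at $t_1=0$, so (b) holds. For the lower bound we build a subsolution, in the spirit of \cite{FM}, out of a slowly receding trailing wave $\bar u_2=v+\bar h$.

\paragraph{Step 1.} We claim that for each $\delta>0$ there is $z_\delta\le z_0$ such that
\begin{equation}\label{floor}
u\ge v-\delta\psi\qquad\text{for all }z\le z_\delta,\ t\ge0 .
\end{equation}
Let $\hat u$ be the solution whose datum equals $v$ for $z<z_0$ and $0$ for $z\ge z_0$. By comparison, $\hat u\le\min(u,v)$ and $\hat u$ is non-increasing in $z$. By Theorem~\ref{t:main} and \eqref{loc}, it converges locally in $C^1$ to a translate of $\bar u$. So there are $z'$ and $t'$ such that $\hat u\ge v-\delta\psi$ for $t\ge t'$ at $z=z'$, and hence for all $z\le z'$.

For $t\le t'$, we use that $\eta=v-\hat u\ge0$ satisfies $\eta_t\le A\eta+C\eta$ and $\eta(0)\le Ce^z\psi$. By comparison, $\eta\le Ce^{C't+z}\psi$ for some $C'$. This is at most $\delta\psi$ for $t\le t'$ and $z$ sufficiently negative, and the claim follows.

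\paragraph{Step 2.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $M>0$ and a function $L(t)$ with $0<\dot L\le c/4$, put
\[
\xi=z+L(t),\qquad\underline u=\bar u_2(y,\xi)-\delta\,\chi(\xi-M)\,g(z,t)\,\psi(y).
\]
The function $g$ will satisfy $0<g\le4$ in the part of the domain where $\xi\ge M$. Hence $0\le\underline u\le1$ for small $\delta$, and $\underline u$ satisfies \eqref{bc}.

Let $\mathcal N=\underline u_t-F(\underline u)$. For $\xi\le M$ we have $\mathcal N=\dot L\,\partial_z\bar u_2\le0$. For $M\le\xi\le M+1$, \eqref{hopf} applied to $-\partial_z\bar u_2$ gives
\begin{equation}\label{mid}
\mathcal N\le\big(-\kappa_M\dot L+C\delta\,(g+|g_t|+|g_z|+|g_{zz}|)\big)\psi .
\end{equation}
For $\xi\ge M+1$, (H2) and the upper bound on $\bar h$ in Lemma~\ref{l:tail} give
\begin{equation}\label{far}
\mathcal N\le\delta\Big(-g_t+g_{zz}+cg_z-\nu(v)g+C\big(e^{-\gamma c\xi/2}+(\delta g)^\gamma\big)g\Big)\psi ,
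\end{equation}
with $C$ independent of $M$ and $\delta$.

\paragraph{Step 3.} Let $\mu>0$. We work in $\{z\le0\}$ and take
\[
g=e^{\mu z}\big(3-e^{\tau z}+e^{-\tau\xi}\big),\qquad\tau=\gamma\min(\mu,c/4).
\]
By \eqref{symbol},
\begin{align*}
-g_t+g_{zz}+cg_z-\nu(v)g
&=-\tau e^{\mu z}\big((c+2\mu+\tau)e^{\tau z}+(c+2\mu-\tau-\dot L)e^{-\tau\xi}\big)\\
&\le-\tfrac12c\tau\,e^{\mu z}\big(e^{\tau z}+e^{-\tau\xi}\big).
\end{align*}
The last term in the bracket of \eqref{far} is at most $Ce^{\mu z}(e^{-\gamma cM/4}e^{-\tau\xi}+\delta^\gamma e^{\tau z})$. So we can fix $M$ large and $\delta$ small such that $\mathcal N\le0$ for $\xi\ge M+1$. We then translate $u$ so that $z_\delta=0$ in \eqref{floor}.

In \eqref{mid}, $g$ and its derivatives are bounded by $C_Me^{-\mu L}$. Hence $\mathcal N\le0$ there if $\dot L=K_0e^{-\mu L}$ with $K_0$ large, that is, if
\[
e^{\mu L(t)}=e^{\mu L(0)}+\mu K_0t .
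\]
Finally, we choose $L(0)\ge M+1$ so large that $\dot L\le c/4$ and $\bar h(\cdot,\xi)\le\delta\psi$ for $\xi\ge L(0)$.

At $z=0$ we have $g\ge2$, so $\underline u\le v-\delta\psi\le u$. At $t=0$ we have $\underline u\le v_2\le u_0$ for $z<0$. By comparison, $\underline u\le u$ in $\{z\le0\}$ for all $t\ge0$.

\paragraph{Step 4.} Let $\mu=0$ and $0<\eps\le c/4$. We take $L(t)=L(0)+\eps t$ and $g=e^{-c\xi/2}$. For $\delta\le1$, the bracket in \eqref{far} is at most $(-c^2/8+Ce^{-\gamma cM/2})g$, which is negative for large $M$. The right-hand side of \eqref{mid} is then non-positive for small $\delta$.

By Lemma~\ref{l:tail} there is $\xi_1>M+1$ with $\bar h(\cdot,\xi_1)\le\delta'\psi$, where $\delta'=\frac12\delta e^{-c\xi_1/2}$. Thus $\underline u\le v-\delta'\psi$ at $\xi=\xi_1$. Choose $L(0)=\xi_1-z_{\delta'}$. Then \eqref{floor} gives $\underline u\le u$ at $\xi=\xi_1$ for all $t\ge0$, and $\underline u\le v_2\le u_0$ for $\xi<\xi_1$ at $t=0$. By comparison, $\underline u\le u$ in $\{\xi\le\xi_1\}$ for all $t\ge0$.

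\paragraph{Step 5.} In both cases $u\ge v+\bar h(y,\xi)$ for $\xi\le M$, while $\bar u_R\le v$ for every $R$. Hence
\[
\inf_{R\in\R}\|u(t)-\bar u_R\|^2\ge e^{-cL(t)}\int_{-\infty}^M\!\int_\Omega e^{c\xi}\,\bar h^2\,dy\,d\xi .
\]
If $\mu>0$, the right-hand side is at least $\kappa(1+t)^{-c/\mu}$. If $\mu=0$, it equals $\kappa_\eps e^{-c\eps t}$ with $\eps$ arbitrarily small. This proves Theorem~\ref{t:sharp}. \qed

\end{document}
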